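\documentclass[prd,preprint,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}
\newcommand{\Op}[1]{{\cal O}(p^{#1})}

\begin{document}

\title{Magnetic dipole moment of the $\Delta(1232)$ to two loops
in chiral perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the magnetic dipole moment of the $\Delta(1232)$, defined at
the resonance pole, through $\Op5$ in two-flavor chiral perturbation theory.
Two-loop diagrams first contribute at this order; earlier calculations stop
at one loop and at $\Op3$ or $\Op4$. The isoscalar moment is obtained in
closed form. The two-loop part of the isovector moment reduces to a single
one-dimensional integral, taken at nine sets of arguments. Below the
$\pi\pi N$ threshold the imaginary parts of both moments are elementary
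functions. They depend linearly on the real parts, with slope $-0.75$ at the
physical point, and each contains one low-energy constant that is new at
$\Op5$.
\end{abstract}
\maketitle

\section{Introduction}

The $\Delta(1232)$ decays too quickly for its spin precession to be
observed. Information on its magnetic moment comes from $\pi^+p$
bremsstrahlung \cite{brems}, from $\gamma p\to p\pi^0\gamma'$
\cite{Kotulla}, and from lattice QCD at unphysical quark masses
\cite{lattice}. The moment is independent of the choice of fields when it is
defined at the complex pole \cite{GS}. It is then a complex number, whose
imaginary part describes how the width responds to a magnetic field
\cite{BP}. The analysis of the experiments requires this imaginary part, and
the lattice results require the quark-mass dependence.

Chiral perturbation theory (ChPT) provides both. Following the calculations
of Refs.~\cite{Butler,Cloet,PV05}, Hacker, Wies, Gegelia, and Scherer
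\cite{HWGS} obtained the moment at $\Op3$, counting the pion mass and the
$\Delta$-nucleon mass difference as small quantities of order $p$. Covariant
$\Op3$ loops with unexpanded kinematics are given in
Refs.~\cite{PV08,Geng,Ledwig}. The highest order reached so far, to our
knowledge, is $\Op4$, in the SU(3) heavy-baryon calculation of Li
{\it et al.}\ \cite{Li}; see also the large-$N_c$ analysis of Ref.~\cite{FM}.
All of these are one-loop results. Two-loop results exist for other
quantities, among them the nucleon mass \cite{mass}, the spectral functions
of the nucleon form factors \cite{Kaiser}, and the $\Delta$ width
\cite{width}.

Here we calculate the moment through $\Op5$, including the two-loop diagrams
and the first- and second-order recoil corrections. Two observations make
this possible by hand. First, the recoil corrections that cannot be absorbed
in low-energy constants (LECs) are fixed by the singularity at the $\pi N$
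threshold. Second, in a constant field the nontrivial two-loop diagrams are
those of the static model \cite{static}, with a modified weight for one pion
line. Section~II specifies the Lagrangian and the power counting.
Section~III contains the result, its derivation, and the comparison with
earlier work. Section~IV is a summary.

\section{Effective Lagrangian}

We use the heavy-baryon form of the theory with explicit $\Delta$ fields
\cite{HHK}, in the isospin limit. It gives the same expansion in $p$ as the
covariant form, up to a redefinition of the LECs. The physical pion mass and
decay constant are $M$ and $F$, the pole lies at $m_\Delta-i\Gamma/2$, and
\begin{equation}
\delta=m_\Delta-m_N,\quad z=\delta-\frac{i\Gamma}{2},\quad
r=\frac{m_N}{m_\Delta},\quad \Theta=\sqrt{\delta^2-M^2}.
\end{equation}
Magnetic moments are given in units of $e/(2m_p)$, where $m_p$ is the
experimental proton mass.

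Let $a,b,c\in\{N,\Delta\}$. We define spin matrices $s_i^{NN}=\sigma_i$ and
$s_i^{\Delta\Delta}=\frac23S_i$, and transition matrices with
\begin{equation}
s_i^{N\Delta}s_j^{\Delta N}=\delta_{ij}-\tfrac13\sigma_i\sigma_j,\qquad
s_i^{\Delta N}s_j^{N\Delta}=\tfrac34\delta_{ij}-\tfrac16\{S_i,S_j\}
+\tfrac i3\epsilon_{ijk}S_k .
\label{trans}
\end{equation}
The same matrices in isospin space are called $t_m^{ab}$. With
$\Psi=(N,\Delta)^T$, mass matrix $\hat m$, and combined index
$\alpha=(i,m)$, the leading baryon Lagrangian is
\begin{equation}
{\cal L}^{(1)}=\Psi^\dagger(iD_0-\hat m+X_\alpha u_\alpha)\Psi,\qquad
X^{ab}_\alpha=\mathring g_{ab}\,s_i^{ab}t_m^{ab},\qquad
u_\alpha=-\frac{D_i\pi_m}{F}+\cdots .
\end{equation}
A ring marks a Lagrangian parameter. The dressed couplings are
$g_{NN}=g_A/2$, $g_{N\Delta}=g$, and $g_{\Delta\Delta}=g_1/2$, normalized as
in Ref.~\cite{HWGS}. For a field $B$ along the 3-axis, ${\cal L}^{(2)}$
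contains $(eB/2m_p)\Psi^\dagger{\cal M}\Psi$ with
\begin{equation}
{\cal M}^{NN}=\tfrac12(\mathring\mu_s^N+\mathring\mu_v^N\tau_3)\sigma_3,\quad
{\cal M}^{\Delta\Delta}=(\tfrac12\mathring\mu_s+\mathring\mu_vT_3)
s_3^{\Delta\Delta},\quad
{\cal M}^{\Delta N}=\mu_*s_3^{\Delta N}t_3^{\Delta N}.
\end{equation}

All other vertices allowed by the symmetries are included. We need only
their general properties. By parity, a one-pion vertex contains an odd
number of spatial derivatives. If the external field is isoscalar, chiral
symmetry requires it to contain a derivative of the pion field or a factor
$M^2$. Spatial derivatives of baryon fields first occur in ${\cal L}^{(2)}$.
Powers of the chiral-limit value of $\delta$ are absorbed in the LECs.

With $l_{ij}=-i\epsilon_{ij3}$, the products of spin matrices that we need
are
\begin{equation}
s_k^{ab}s_k^{ba}=\rho_{ab},\qquad
l_{ij}s_i^{ab}s_j^{bc}=\ell_{abc}\,s_3^{ac},\qquad
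s_k^{ab}s_i^{bc}s_k^{c\Delta}=\nu_{abc}\,s_i^{a\Delta}.
\end{equation}
Equation~(\ref{trans}), $\sigma_is_i^{N\Delta}=0$, and the commutation rules
of a vector operator give $\rho_{NN}=3$, $\rho_{N\Delta}=2$,
$\rho_{\Delta N}=1$, $\rho_{\Delta\Delta}=\frac53$, and
\begin{equation}
\begin{array}{c|cccccccc}
abc&NNN&NN\Delta&N\Delta N&N\Delta\Delta&\Delta NN&\Delta N\Delta&
\Delta\Delta N&\Delta\Delta\Delta\\ \hline
\ell_{abc}&2&-1&-2/3&5/3&-1&1&5/3&2/3\\
\nu_{abc}&2&5/3&1/3&-10/9&1&-2/3&-2/3&11/9
\end{array}
\label{table}
\end{equation}

We count $M\sim\delta\sim p$ and, as in Ref.~\cite{HWGS}, quote the order of
the $\gamma\Delta\Delta$ vertex. Tree diagrams start at $\Op2$, one-loop
diagrams at $\Op3$, and two-loop diagrams at $\Op5$. We therefore need the
one-loop diagrams through relative order $p^2$ and the two-loop diagrams
with leading vertices. The anomalous $\gamma3\pi$ vertex enters only at
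$\Op7$.

\section{Magnetic moment of the $\Delta(1232)$}

\subsection{Definition}

In a constant field, the propagator of a particle of charge $qe$ is a
Schwinger phase times a translation-invariant function \cite{Schwinger}. We
work with the Fourier transforms of these functions. To first order in $B$,
a product of operators becomes
\begin{equation}
f\star h=fh+\frac i2\,qeB\,\epsilon_{ij3}
\frac{\partial f}{\partial k_i}\frac{\partial h}{\partial k_j}.
\label{star}
\end{equation}
In particular, a function of the squared covariant momentum receives no
correction linear in $B$.

At total momentum $\vec P=0$ and for $S_3=\frac32$, the $\Delta$ propagator
has its pole at
\begin{equation}
E=m_\Delta-\frac{i\Gamma}2-\mu\,\frac{eB}{2m_p},\qquad
\mu=\frac12\mu_s+T_3\,\mu_v .
\label{def}
\end{equation}
The term linear in $B$ is one insertion of the current, and the shift of the
pole produces its double pole. Thus Eq.~(\ref{def}) is the definition of
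Ref.~\cite{GS}. The self-energy is even in $\vec P$, so the Dyson series at
$\vec P=0$ involves ordinary products. Background fields are also used for
resonance form factors in Ref.~\cite{rho}.

The momentum integral of a star product is cyclic. Hence
\begin{equation}
\int d^3k\;k_i\star f(k^2)\star k_j=
\int d^3k\left(\frac{k^2}{3}\delta_{ij}+\frac{qeB}{2}\,l_{ij}\right)f(k^2).
\label{trace}
\end{equation}
The charge matrix of the pion is $l_{mn}$. A pion emitted by a static baryon
through $X_\beta$ and absorbed through $X_\alpha$ therefore carries the
weight
\begin{equation}
\frac1{F^2}\int_k\left(\frac{k^2}3\delta_{\alpha\beta}
+\frac{eB}2\Lambda_{\alpha\beta}\right),\qquad
\Lambda_{(im)(jn)}=l_{ij}l_{mn},\qquad
\int_k\equiv\int\frac{d^3k}{(2\pi)^32\omega},
\label{weight}
\end{equation}
where $\omega=\sqrt{k^2+M^2}$. This includes the Kroll-Ruderman vertices.

We also define the couplings at the pole. The $P_{33}$ amplitude behaves
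there as
\begin{equation}
e^{i\delta_{33}}\sin\delta_{33}\simeq\frac{R}{m_N+z-E},\qquad
R\equiv\frac{g^2(z^2-M^2)^{3/2}}{12\pi F^2},
\label{R}
\end{equation}
which defines $g^2$. Similarly, $g_1/(2F)$ is the dressed $\pi\Delta\Delta$
coupling at zero pion four-momentum with both $\Delta$ legs at the pole.
Both couplings are complex; their loop corrections are given in
Eq.~(\ref{dressed}).

\subsection{Result at $\Op5$}

With $L=\ln(M/\lambda)$ and renormalization scale $\lambda$, the
renormalized one-loop functions are
\begin{align}
I&=\int_k1=\frac{M^2L}{8\pi^2},\nonumber\\
J(x)&=\int_k\frac1{\omega-x}=\frac{x(1-2L)}{8\pi^2}
-\frac{\sqrt{M^2-x^2}}{4\pi^2}\arccos\left(-\frac xM\right),\nonumber\\
Y(x)&=\int_k\frac{\omega}{\omega-x}=xJ(x)+I,\nonumber\\
K(x)&=\int_k\frac{k^2}{\omega-x}=(x^2-M^2)J(x)+xI.
\end{align}
We write $K[x,y]=[K(x)-K(y)]/(x-y)$ and $K[x,x]=K'(x)$. Up to a polynomial,
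$K'=3Y$. In arguments, $\delta$ means $\delta+i0$. For $\delta>M$,
\begin{equation}
J(\delta)=\frac{\delta(1-2L)}{8\pi^2}-\frac{\Theta}{4\pi^2}
\left(\ln\frac{\delta+\Theta}M-i\pi\right),\qquad
J(-\delta)=-\RE J(\delta),
\end{equation}
and $J(z)$ is the continuation of the first expression. The only two-loop
function is
\begin{equation}
W(x_0;x,y)=\frac1{4\pi^2}\,{\rm FP}\int_0^{k_{\max}}
\frac{dk\;k^4\,J(x_0-\omega)}{\omega\,(\omega-x)(\omega-y)} .
\label{W}
\end{equation}
The finite part FP is the constant term of the expansion in powers of
$k_{\max}$ and $\ln(k_{\max}/\lambda)$ for $k_{\max}\to\infty$.

Our main result is
\begin{align}
\mu_s={}&\mathring\mu_s+a_sM^2
+\frac{g^2}{F^2}\left(\mathring\mu_s^N+1-r-\mathring\mu_s\right)Y(\delta)
-\frac{5g_1^2}{27F^2}\,\mathring\mu_sI\nonumber\\
&+b_sK(\delta)+c_sM^3+\Op6,\label{mus}\\[1ex]
\mu_v={}&\mathring\mu_v+a_vM^2
+\frac{2m_p}{3F^2}\left[r\,g^2J(z)+\frac{g_1^2}9J(0)\right]\nonumber\\
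&+\frac{g^2}{F^2}\left(\frac{\mathring\mu_v^N+1-r}3-\mathring\mu_v\right)
Y(\delta)+\frac{8gg_1\mu_*}{81F^2}K[\delta,0]+h_vI\nonumber\\
&+b_vK(\delta)+c_vM^3+\frac{2m_p}{9F^4}\,{\cal W}+\Op6,\label{muv}
\end{align}
where
\begin{align}
{\cal W}={}&g^2\left(\tfrac94g_A^2-\tfrac{25}{18}g_Ag_1
+\tfrac{121}{324}g_1^2\right)W(\delta;0,0)\nonumber\\
&-g^2\left(2g_A^2-\tfrac29g_Ag_1+\tfrac8{81}g_1^2\right)W(\delta;\delta,0)
\nonumber\\
&+g^2\left(g_A^2-\tfrac29g_Ag_1+\tfrac19g_1^2\right)W(\delta;\delta,\delta)
\nonumber\\
&+g^4\left[4W(0;-\delta,-\delta)+\tfrac49W(0;\delta,\delta)
-\tfrac29W(0;\delta,-\delta)\right]\nonumber\\
&+g^2g_1^2\left[\tfrac{14}{27}W(0;\delta,0)
-\tfrac{50}{81}W(0;-\delta,0)\right]+\tfrac{26}{729}g_1^4\,W(0;0,0).
\label{calW}
\end{align}
The LECs are real and independent of the quark masses. The constants
$a_{s,v}$ and $h_v$ enter at $\Op4$, and $h_v$ contains a
$\pi\pi\Delta\Delta$ coupling. The constants $b_{s,v}$ and $c_{s,v}$ enter
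at $\Op5$ and contain the $\gamma\pi N\Delta$ and $\gamma\pi\Delta\Delta$
couplings of ${\cal L}^{(3)}$. In the same scheme the nucleon moments are
\begin{equation}
\mu_s^N=\mathring\mu_s^N+\Op4,\qquad
\mu_v^N=\mathring\mu_v^N+\frac{2m_p}{F^2}
\left[g_A^2J(0)+\tfrac49g^2J(-\delta)\right]+\Op4 .
\label{muN}
\end{equation}

\subsection{One-loop diagrams}

Let $x_a=E-m_a$, so that $x_N=\delta$ and $x_\Delta=0$ at lowest order.
Second-order perturbation theory with the weight (\ref{weight}) and
$s_3t_3=\frac23T_3$ gives
\begin{equation}
\mu_v^{(3)}=\frac{2m_p}{3F^2}\sum_a\ell_{\Delta a\Delta}^2\,
g_{a\Delta}^2\,J(x_a).
\label{LO}
\end{equation}
Equation~(\ref{muN}) follows in the same way. At $\Op4$, the insertion of
${\cal M}$ in the loop and the residue of the propagator contribute
\begin{equation}
\frac1{3F^2}\Big\{\sum_{a,c}X_\alpha^{\Delta a}{\cal M}^{ac}
X_\alpha^{c\Delta}K[x_a,x_c]
-{\cal M}^{\Delta\Delta}\sum_aX_\alpha^{\Delta a}X_\alpha^{a\Delta}
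K'(x_a)\Big\}.
\label{ins}
\end{equation}
With Eq.~(\ref{table}), this gives the loop terms of Eqs.~(\ref{mus}) and
(\ref{muv}) that contain a magnetic moment, and a contribution
$-26g_1^2\mathring\mu_v/(81F^2)$ to $h_v$. We now determine all other
one-loop terms through $\Op5$. Mass insertions are accounted for by using
physical masses.

{\it Tadpoles.} A closed pion line gives a multiple of $I$, because
$\int_k\omega=0$ in dimensional regularization. This is absorbed in $h_v$.
There is no isoscalar tadpole at this order. The isoscalar field strength
counts as $p^2$, the tadpole of the chiral connection vanishes, and any
other pion pair costs a further $p^2$.

{\it Loops with one baryon species.} Each of the two pion vertices contains
at least one three-momentum. Each recoil insertion adds one baryon
propagator and at least two momenta. At $B=0$, an integrand with $n+1$
baryon propagators thus has at least $2n+2$ momenta in its numerator.

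The term linear in $B$ arises in one of three ways: from a pion vertex that
contains $B$; from one extra propagator, as in Eq.~(\ref{ins}); or from the
two derivatives in Eq.~(\ref{star}). We move a derivative of the pion
propagator to the other factors by partial integration. Each derivative then
removes one momentum, or adds one momentum and one propagator. In all three
cases at least $2n$ momenta accompany $n+1$ propagators. After the energy
and angular integrations, every term has the form of the left side of
\begin{equation}
\int_k\frac{k^{2n}\phi}{(\omega-x)^{n+1}}
=\frac1n\int_k\frac{k^{2n-2}\left[(2n+d-2)\,\omega\phi
+k^2\,\partial_\omega\phi\right]}{(\omega-x)^n},
\label{ibp}
\end{equation}
where $\phi$ is a polynomial in $\omega$, $M^2$, and $\delta$. For $n\ge1$
this identity follows by partial integration in $d$ spatial dimensions.

Repeating it leaves one propagator and a numerator of degree at most two.
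The $\pi N$ loops therefore sum to
\begin{equation}
P_2(\delta)J(\delta)+P_1(\delta)I+{\rm const}\times K(\delta)
+\text{polynomial},
\label{basis}
\end{equation}
where $P_j$ is a polynomial of degree $j$.

In the isoscalar channel, Eq.~(\ref{star}) does not act on pion momenta. The
numerator then has degree at least $\max(2,2n)\ge n+1$ in $\omega$, $k$, and
$M$. Each use of Eq.~(\ref{ibp}) lowers this degree by one. The final
numerator is thus a combination of $\omega$, $\delta\omega$, $\omega^2$, and
$k^2$, which integrate to $Y$, $\delta Y$, $\delta Y$, and $K$. In the
isoscalar moment, $P_1$ is therefore fixed by $P_2$.

For the $\pi\Delta$ loops the same reduction at $x=0$ gives $J(0)$, $I$, and
$K(0)=M^3/(8\pi)$. The coefficient of $J(0)$ is given by Eq.~(\ref{LO}).
The isoscalar coefficient of $I$ comes from Eq.~(\ref{ins}) alone, since an
isoscalar star product requires two factors that depend on the baryon
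momentum, and each costs one order. The other terms are absorbed in $h_v$
and $c_{s,v}$.

{\it Loops with a $\gamma N\Delta$ vertex.} These are isovector, with
leading integrand $k^2/[\omega(\omega-\delta)]$. At the next order, a factor
$\delta$ redefines $\mu_*$ and a factor $\omega$ gives $K(\delta)$. The
recoil insertions give
$-\int_kk^4\partial_\omega[\omega(\omega-\delta)]^{-1}=(d+2)K(\delta)$.
No new function appears.

{\it Threshold matching.} It remains to find $P_2$. At $\delta=M$ the
singular part of $J(\delta)$ is $i\Theta/(4\pi)$, while that of $K(\delta)$
is of order $\Theta^3$. So $P_2$ can be read off from the term linear in
$\Theta$. This term comes from small loop momenta, where the pion and the
nucleon are nonrelativistic particles of masses $(1-r)m_\Delta$ and
$rm_\Delta$, with reduced mass $m_r=r\delta$. The calculation parallels that
for a $p$-wave halo state \cite{halo}.

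By Galilean invariance, the vertex is proportional to the relative momentum
$\vec\kappa=r\vec k_\pi-(1-r)\vec k_N$. Vertices with more derivatives or
with an explicit $B$ contribute at order $\Theta^3$. The components of
$\vec\kappa$ obey Eq.~(\ref{star}) with the charge
\begin{equation}
q_{\rm eff}=r^2q_\pi+(1-r)^2q_N .
\end{equation}
Commutators with $\vec P$ do not contribute, because the two-particle
propagator is stationary at $\vec P=0$. We may therefore use
Eq.~(\ref{trace}), with $l\to1$ for $S_3=\frac32$. In terms of the on-shell
momentum $k_*$, the singular part of the self-energy is
\begin{equation}
-i\gamma\left[k_*^3+\frac32k_*\,eB
\left(q_{\rm eff}+\frac{m_r}{m_p}\mathring\mu^N\right)\right].
\end{equation}
Here $\mathring\mu^N$ is the moment of the intermediate nucleon, and the
constant $\gamma$ equals $R/k_*^3$. At the shifted pole,
$k_*^2\to k_*^2-m_r\mathring\mu\,eB/m_p$. Hence
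\begin{equation}
\mu_{\rm sing}=\frac{3iR}{k_*^2}\left[m_p\,q_{\rm eff}
+m_r\left(\mathring\mu^N-\mathring\mu\right)\right],
\label{thr}
\end{equation}
to all orders in $M/m_N$.

We insert Eq.~(\ref{R}) and $k_*^2=\Theta^2[r+\Theta^2/(4m_\Delta^2)]$. In
the $q_N$ term we may set $m_p=m_N$. This gives
\begin{equation}
P_2(\delta)=\frac{g^2}{F^2}\left\{m_p\,r\,q_\pi
+\delta\left[\mathring\mu^N-\mathring\mu+(1-r)q_N\right]\right\}
\end{equation}
to the required order. For total isospin $\frac32$, both $q_\pi$ and
$\tau_3$ are replaced by $\frac23T_3$, and $q_N$ by $\frac12+\frac13T_3$.
This yields the factors $r$ and $1-r$ in Eqs.~(\ref{mus}) and (\ref{muv}).

\subsection{Two-loop diagrams}

With leading vertices the baryon is static and the field couples only to
pions. The two-loop diagrams are therefore isovector, which completes the
derivation of Eq.~(\ref{mus}).

Let $V_n$ be the $n$-pion vertex of ${\cal L}^{(1)}$. The self-energy
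diagrams of order $F^{-4}$ are $V_1^4$, $V_1^2V_2$, $V_1V_3$, $V_2^2$, and
$V_4$, together with $V_1^2$ and $V_2$ with a tadpole on the pion line. The
even vertices contain neither spin matrices nor spatial derivatives, so
diagrams made only of them give no magnetic moment. By parity,
$\langle\pi\,D_i\pi\rangle$ vanishes at a common spatial point, also for
$B\ne0$. The self-contraction of $V_2$ vanishes as well. This removes
$V_1^2V_2$ and reduces $V_1V_3$ to a constant correction of the couplings.
The tadpole on the pion line has no term linear in $B$ and renormalizes the
pion mass and field.

Only the nested and crossed diagrams of $V_1^4$ remain. Let $\omega$ be the
energy of the line that carries $\Lambda$, let $\omega'$ be that of the
other line, and put $D_b=\omega+\omega'-x_b$. Their contribution to $\mu_v$
is
\begin{align}
\frac{2m_p}{9F^4}\int_k\int_{k'}k'^2\bigg\{&
\sum_{ab}\frac{{\cal A}_{ab}}{(\omega-x_a)^2D_b}
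+\sum_{abc}\frac{{\cal B}_{abc}}{(\omega'-x_a)D_b(\omega'-x_c)}\nonumber\\
&+\sum_{abc}\frac{2\,{\cal C}_{abc}}{(\omega-x_a)D_b(\omega'-x_c)}\bigg\}.
\label{two}
\end{align}
The three terms correspond to $X_\alpha X_\gamma X_\gamma X_\beta$,
$X_\gamma X_\alpha X_\beta X_\gamma$, and
$X_\alpha X_\gamma X_\beta X_\gamma$ with its mirror image, each contracted
with $\Lambda_{\alpha\beta}$. The spin and isospin factors are equal. With
$G_{abc}=g_{\Delta a}g_{ab}g_{bc}g_{c\Delta}$,
\begin{equation}
{\cal A}_{ab}=G_{aba}\,\ell_{\Delta a\Delta}^2\rho_{ab}^2,\qquad
{\cal B}_{abc}=G_{abc}\,\ell_{abc}^2\nu_{\Delta ac}^2,\qquad
{\cal C}_{abc}=G_{abc}\,\ell_{\Delta a\Delta}^2\nu_{abc}^2 .
\end{equation}

Put $y_{ba}=x_b-x_a$, $v=\omega-x_a$, and $w=\omega'-y_{ba}$, so that
$D_b=v+w$. For $\IM\delta>0$ no denominator vanishes, and
\begin{equation}
\frac1{v^2D_b}=\frac1{v^2w}-\frac1{vw^2}+\frac1{w^2D_b},\qquad
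\frac1{vD_b}=\frac1{vw}-\frac1{wD_b}.
\end{equation}
The terms without $D_b$ factorize. They are the mass shift of $a$, its
wave-function renormalization, and the on-shell vertex correction. We add
the tadpoles, the shift of the external pole, and its residue. The combined
effect is to evaluate Eq.~(\ref{LO}) with
\begin{align}
m_a&=\mathring m_a-\frac1{3F^2}\sum_b\rho_{ab}^2g_{ab}^2K(y_{ba})+\cdots,
\nonumber\\
g_{a\Delta}^2&=\mathring g_{a\Delta}^2
\left(1-\frac{2I}{F^2}-\zeta_a-\zeta_\Delta\right)
+\frac2{3F^2}\sum_{bc}G_{abc}\nu_{abc}^2K[y_{ba},x_c]+\cdots,
\label{dressed}\\
\zeta_a&=\frac1{3F^2}\sum_b\rho_{ab}^2g_{ab}^2K'(y_{ba}).\nonumber
\end{align}
The dots stand for tree-level terms, and for $a=\Delta$ the first line is
the complex pole position. These are the pole masses and pole couplings, so
that $x_N=z$ and $x_\Delta=0$ in Eq.~(\ref{LO}).

In the terms with $D_b$, the $k$ integral is $J(x_b-\omega')$. They give
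\begin{align}
{\cal W}={}&\sum_{ab}{\cal A}_{ab}W(x_b;y_{ba},y_{ba})\nonumber\\
&+\sum_{abc}\left[{\cal B}_{abc}W(x_b;x_a,x_c)
-2\,{\cal C}_{abc}W(x_b;y_{ba},x_c)\right].
\label{Wsum}
\end{align}
Inserting Eq.~(\ref{table}) yields Eq.~(\ref{calW}).

{\it Renormalization.} We must show that the omitted divergences are removed
by counterterms. We keep the spin algebra in three dimensions and regulate
the radial integrals; other prescriptions change only the finite parts of
the counterterms. The $k$ integral is regulated dimensionally and gives
$J(x)+\eta x$, with a divergent constant $\eta$. The $k'$ integral is cut
off at $k_{\max}$.

The cutoff dependence of $K$ is polynomial and is absorbed in
Eq.~(\ref{dressed}). At large $\omega$, the only terms of $J(x_0-\omega)$
that are nonanalytic in $M^2$ are $I/(\omega-x_0)+{\cal O}(\omega^{-3})$.
The terms dropped in Eq.~(\ref{W}) are thus polynomials in $\delta$ and
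$M^2$, or multiples of $I$ and $\delta I$. They renormalize
$\mathring\mu_v$, $a_v$, and $h_v$.

The constant $\eta$ adds $\eta\{(x_0-y)K[x,y]-K(x)\}$ to $W(x_0;x,y)$. It
also adds $\eta x_a$ to $J(x_a)$ in Eq.~(\ref{LO}), where the masses and
couplings are those of Eq.~(\ref{dressed}). All functions of $y_{ba}$ cancel
between the two. What remains consists of polynomials, multiples of
$\delta I$, $K(\delta)$, and $K(0)$, and the term
\begin{equation}
\eta\,\frac{2m_p}{9F^4}\Big\{\sum_{abc}{\cal B}_{abc}
\Big(x_b-\frac{x_a+x_c}2\Big)K[x_a,x_c]-3F^2\zeta_\Delta\,g^2\delta\Big\}.
\end{equation}
The last expression is Eq.~(\ref{ins}) with ${\cal M}$ replaced by the
divergent part of the $\Op3$ moments. It is canceled by the counterterms of
$\mathring\mu_v$, $\mathring\mu_v^N$, and $\mu_*$. The other terms
renormalize $\mathring\mu_v$, $a_v$, $h_v$, $b_v$, and $c_v$. This
establishes Eq.~(\ref{muv}).

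The coefficients can be checked with the spin-flavor algebra of the
large-$N_c$ expansion \cite{DJM}. For $\delta=0$ all functions $W$ coincide,
and their total coefficient comes from
$\Lambda_{\alpha\beta}[X_\alpha,X_\gamma][X_\gamma,X_\beta]$. For
$g_A=\frac56$, $g^2=\frac12$, and $g_1=\frac32$, the $X_\alpha$ are SU(4)
generators,
\begin{equation}
[X_{im},X_{jn}]=\tfrac i4\left(\delta_{ij}\epsilon_{mnk}T_k
+\delta_{mn}\epsilon_{ijk}S_k\right).
\end{equation}
The product of commutators is then $\frac12S_3T_3=\frac98s_3t_3$. In
Eq.~(\ref{calW}) the first three lines cancel, and the rest gives
$\frac{19}{18}-\frac19+\frac{13}{72}=\frac98$, as it should.

\subsection{Imaginary parts}

Let $M<\delta<2M$, a range that contains the physical pole mass. Then
$J(x_0-\omega)$ is real in Eq.~(\ref{W}), and for $y=0$ or $y=-\delta$,
\begin{align}
\IM W(x_0;\delta,y)&=\frac{\Theta^3J(x_0-\delta)}{4\pi(\delta-y)},\nonumber\\
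\IM W(x_0;\delta,\delta)&=
\frac{3\delta\Theta J(x_0-\delta)-\Theta^3J'(x_0-\delta)}{4\pi}.
\end{align}
Elastic unitarity gives $|R|=\Gamma/2$, and hence
$\RE g^2=6\pi F^2\Gamma/\Theta^3$, up to corrections of relative order
$p^4$. Equation~(\ref{dressed}) gives
\begin{align}
\IM g^2&=\frac{g^2}{12\pi F^2}\left[-3g^2\delta\Theta
+\left(2g_A^2+\tfrac19g^2\right)\frac{\Theta^3}\delta\right],\nonumber\\
\IM g_1^2&=\frac{g^2}{12\pi F^2}\left[6g_1(g_A-g_1)\delta\Theta
+\tfrac{16}9g_1^2\frac{\Theta^3}\delta\right].
\end{align}
From here on, couplings on the right side stand for their real parts.

We insert these expressions in Eq.~(\ref{muv}) and expand
$J(z)=J(\delta)-\frac i2\Gamma J'(\delta)$. The two-loop terms proportional
to $\delta\Theta$ add up to
\begin{equation}
\frac{g^2\delta\Theta}{4\pi F^2}\,\frac{2m_p}{3F^2}
\left[g_A^2J(0)+\tfrac49g^2J(-\delta)-g^2\,\RE J(\delta)
-\tfrac19g_1^2J(0)\right].
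\end{equation}
By Eqs.~(\ref{muN}) and (\ref{LO}), they replace $\mathring\mu_v^N$ and
$\mathring\mu_v$ by the physical moments. This is a further check, since the
threshold singularity should depend only on physical quantities. The result
is
\begin{align}
\IM\mu_s={}&\frac{3\Gamma\delta}{2\Theta^2}
\left(\mu_s^N+1-r-\RE\mu_s\right)+\frac{b_s\Theta^3}{4\pi}+\Op6,
\label{ims}\\
\IM\mu_v={}&\frac{m_p\,r\,\Gamma}{\Theta^2}+\frac{3\Gamma\delta}{2\Theta^2}
\left(\frac{\mu_v^N+1-r}3-\RE\mu_v\right)
+\frac{4g_1\mu_*\Gamma}{27g\,\delta}\nonumber\\
&+\frac{m_p\Gamma}{3F^2}\,\Phi+\frac{b_v\Theta^3}{4\pi}+\Op6,
\label{imv}
\end{align}
with the two-loop function
\begin{align}
\Phi={}&\left(2g_A^2+\tfrac29g^2-\tfrac{14}{27}g_1^2\right)
\frac{\RE J(\delta)}\delta-\tfrac{13}9g^2\,\RE J'(\delta)\nonumber\\
&-\left(2g_A^2-\tfrac29g_Ag_1-\tfrac8{81}g_1^2\right)\frac{J(0)}\delta
-\left(g_A^2-\tfrac29g_Ag_1+\tfrac19g_1^2\right)J'(0).
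\end{align}

We evaluate these formulas with the parameters of Ref.~\cite{HWGS}:
$g_A=1.267$, $g_1=9g_A/5$, $F=92.4$~MeV, $M=139.6$~MeV, $m_N=938.3$~MeV,
$m_\Delta=1210$~MeV, and $g=1.127$, which corresponds to $\Gamma=100$~MeV.
The term containing $\Phi$ equals $0.065-0.24\ln(\lambda/m_p)$. With
$\mu_s^N=0.880$, $\mu_v^N=4.706$, and $\lambda=m_p$,
\begin{align}
\IM\mu_s&=0.83-0.75\,\RE\mu_s+\frac{b_s\Theta^3}{4\pi},\nonumber\\
\IM\mu_v&=2.64-0.75\,\RE\mu_v+0.11\,\mu_*+\frac{b_v\Theta^3}{4\pi}.
\end{align}
As an illustration, take $b_s=b_v=0$ and the SU(6) values
$\RE\mu_s=\RE\mu_v=\mu_*/\sqrt2=2.79$. Then $\IM\mu=0.8$, $-0.1$, $-1.1$,
and $-2.1$ for $\Delta^{++}$, $\Delta^+$, $\Delta^0$, and $\Delta^-$. These
numbers are not precise predictions, because $b_s$ and $b_v$ are unknown.
Moreover, the coefficient $0.75$ is formally of order $p^2$, so higher
orders may be sizable.

\subsection{Comparison with the nucleon and with earlier calculations}

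The method can be tested on the nucleon in the theory without the $\Delta$.
There $\sigma_k\sigma_i\sigma_k=-\sigma_i$, and
${\cal A}+{\cal B}-2{\cal C}=(36+4-8)g_A^4/16$. The nonfactorizing part of
$\mu_v^N$ is therefore $4m_pg_A^4W(0;0,0)/(3F^4)$. For $k=M\sinh\theta$ one
has $4\pi^2J(-\omega)=M[(L-\frac12)\cosh\theta+\theta\sinh\theta]$. The
integrals of $\sinh^4\theta/\cosh\theta$ and of
$\theta\sinh^5\theta/\cosh^2\theta$ both have the finite part $\pi/2$. Thus
\begin{equation}
W(0;0,0)=\frac{M^3}{32\pi^3}\left(L+\frac12\right),
\end{equation}
and $\mu_v^N$ contains $m_pg_A^4M^3L/(24\pi^3F^4)$.

Kaiser obtained the two-loop spectral function $\IM G_M^V(t)$ from the
$\pi N$ amplitude. At large $t$, the $g_A^4$ part of Eq.~(13) of
Ref.~\cite{Kaiser} has the constant term $-m_pg_A^4M^3/(96\pi^2F^4)$. In
$\mu_v^N=(2/\pi)\int_{4M^2}dt\,\IM G_M^V/t$, this term produces exactly the
logarithm just found. The $g_A^2$ part of his two-loop result belongs to the
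product of the one-loop form factor and the correction to the pion form
factor. That product vanishes at $t=0$.

The recoil factors can be compared with the relativistic loop of Pascalutsa
and Vanderhaeghen \cite{PV08}. At threshold, the integrals in their
Eqs.~(20b), (25a), and (25c) give
\begin{equation}
\left(-\IM\Sigma'_\Delta,\ \IM F^{(d)},\ \IM F^{(e)}\right)\to
\frac{3\Gamma m_\Delta}{2k_*^2}\left(r(1-r),\ r^2,\ (1-r)(2-r)\right).
\end{equation}
These are the $\mathring\mu$, $q_\pi$, and nucleon terms of Eq.~(\ref{thr}),
in units of $e/(2m_\Delta)$ and for a Dirac nucleon. Their absorptive
moments are $2.85$ for the $\Delta^{++}$ and $1.23$ for the $\Delta^+$ in
our units. They refer to the vertex alone, with the complex residue kept in
the propagator, and they omit the anomalous nucleon and transition moments.
The pole moments contain all of these terms.

At $\Op3$, Eq.~(\ref{LO}) contains $-g_1^2m_\Delta M/(108\pi F^2)$ and
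$ig^2m_\Delta\Theta/(6\pi F^2)$ in units of $e/(2m_\Delta)$. The first term
agrees with Eq.~(43) of Ref.~\cite{Ledwig}, and the second with
Ref.~\cite{PV08}. The arXiv version of Ref.~\cite{HWGS} has $54$ and $12$ in
place of $108$ and $6$. We have not traced the origin of this difference.
The isoscalar loop term of Ref.~\cite{HWGS} is linear in $\delta$ and is
part of $\mathring\mu_s$ here.

At $\Op4$, Eq.~(\ref{ins}) and the tadpoles are the two-flavor counterparts
of the diagrams of Ref.~\cite{Li}. The moments given there contain no recoil
corrections, while the covariant calculations \cite{PV08,Geng,Ledwig}
contain recoil but only part of Eq.~(\ref{ins}). Equations~(\ref{mus}) and
(\ref{muv}) include both effects and add the complete next order.

\section{Summary}

We have obtained the magnetic dipole moment of the $\Delta(1232)$ at its
pole through $\Op5$. This is two orders beyond Ref.~\cite{HWGS} and one
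order beyond the highest-order calculation known to us. The isoscalar
moment, Eq.~(\ref{mus}), receives no two-loop contribution and is
elementary. In the isovector moment, Eq.~(\ref{muv}), the two-loop diagrams
replace the masses and couplings by their pole values and add the term
(\ref{calW}). The calculation reproduces the threshold limit of the
relativistic one-loop result, the SU(4) commutator identity, and the
logarithm implied by the two-loop spectral function of the nucleon.

The real parts contain free LECs, as they do at lower orders, so the result
determines the form of their quark-mass dependence but not their values.
The imaginary parts are given in closed form by Eqs.~(\ref{ims}) and
(\ref{imv}). Through $\Op4$ they follow from the real parts, the width, the
nucleon and transition moments, and $g_1$. At $\Op5$ one further constant
enters in each isospin channel. An extraction of the pole moments from
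$\pi^+p\to\pi^+p\gamma$ or $\gamma p\to p\pi^0\gamma'$ should therefore vary
the real and imaginary parts together.

\end{document}
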